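# Exact Quantum Speedups within a Logarithmic Factor of Quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider how many queries a quantum algorithm can save on a total Boolean function when it must be correct with certainty. Grover's algorithm saves a square root, but it can err. For exact algorithms, the best known gap to randomized query complexity had exponent $3/2$ for a decade, and two recent papers raise it to $2-o(1)$. We reduce the remaining loss to a single logarithm. We construct a total function on $N$ bits that needs $\Theta(N)$ randomized queries and only $\Theta(\sqrt{N\log N})$ exact quantum queries. It yields a total two-party function with randomized communication $\Theta(M)$ and exact quantum communication $O(\sqrt M\log M)$ on $M$-bit inputs. We also determine, up to a constant factor, the exact complexity of the iterates of any function whose adversary bound exceeds its degree. For the depth-$k$ not-all-equal tree it is $\Theta((3/\sqrt2)^k)$.

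## I. Introduction

This article is about algorithms that evaluate a total function $f:\{0,1\}^N\to\{0,1\}$ by querying its input bits. Write $R(f)$ and $Q(f)$ for the number of queries needed by randomized and quantum algorithms with error $1/3$. Write $Q_E(f)$ for the number needed by an *exact* quantum algorithm, which makes a fixed number of queries and never errs.

Grover's algorithm gives $Q(\mathrm{OR}_N)=O(\sqrt N)$, while $R(\mathrm{OR}_N)=\Theta(N)$. Exactness destroys this speedup, as $Q_E(\mathrm{OR}_N)=N$ [1]. Ambainis [2] found the first total function with a superlinear exact speedup. Ambainis et al. [3] then obtained $R=\widetilde\Omega(Q_E^{3/2})$.

The algorithm in [3] searches a matrix for its unique constant column. The search over columns can be made exact, because the number of solutions is known. The test of one column cannot, so every test reads an entire column. A Grover search inside the column would be faster, but it would introduce an error that depends on the input.

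Two recent papers reach the exponent $2-o(1)$ by other routes. Ye [4] uses Forrelation and balances its order against the cost of recovering an address. Chiruvella et al. [5] iterate a cheat-sheet gadget and balance its size against the depth, at a subpolynomial loss. These results lead to the question addressed here: *can an exact algorithm match Grover's speedup, from $N$ queries to $\sqrt N$, up to logarithmic factors on a total function?*

### A. Main Results

**Table I.** Separations for total functions, with $t=Q_E(f)$. Every total function satisfies $R(f)=O(t^3)$ [6].

| Construction | $R(f)$ | Reference |
|---|---|---|
| Not-all-equal tree | $\Omega(t^{1.15})$ | Ambainis [2] |
| Pointer function | $\widetilde\Omega(t^{3/2})$ | Ambainis et al. [3] |
| Totalized Forrelation | $t^{2-o(1)}$ | Ye [4] |
| Iterated cheat sheet | $t^{2-o(1)}$ | Chiruvella et al. [5] |
| **Coded pointers** | $\Theta(t^2/\log t)$ | **Theorem 2** |

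**Problem 1 (Unique search).** Fix $g:\{0,1\}^n\to\{0,1\}$ and $m\ge2$. Given blocks $x_1,\dots,x_m\in\{0,1\}^n$, exactly one of which satisfies $g(x_a)=1$, output $a$ with certainty.

We prove the following.

- Theorem 1 solves Problem 1 using bounded-error tests for $g$, plus $O(n)$ queries in total to cancel their errors.
- Theorem 2 gives a total function on $N$ bits with $R=\Theta(N)$ and $Q_E=\Theta(\sqrt{N\log N})$.
- Corollary 2 transfers the separation to communication complexity.
- Theorem 3 bounds the exact complexity of iterated functions. The bound is tight up to a constant when the adversary bound exceeds the degree.

### B. Related Techniques

*Pointer Functions.* Göös, Pitassi, and Watson [7] introduced the certificate formed by a constant column and pointers into all other columns. The search-and-verify algorithm for such functions is from [3]. We hide the pointers using the coset coding of Ozarow and Wyner [8].

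*Removing Error.* Amplitude amplification is exact when the success probability is known [9]. Jordan et al. [10] adjust a success probability additively to obtain perfect completeness for QCMA. Our correction is also additive, but it is a vector that depends on the input. Høyer, Mosca, and de Wolf [11] search with bounded-error tests and obtain a bounded-error result. The calculus in Section II is that of block encodings and their linear combinations [12], written in the factorized form of [13].

*Iterated Functions.* For the ternary not-all-equal function, Ambainis [2] proves $Q_E(\mathrm{NE}^k)=O((2.593\ldots)^k)$. The recursive-rate theorem of [5] turns small degree and small bounded-error complexity of a base function into an exact algorithm for its iterates. We therefore claim nothing new about the exponential rate in Theorem 3. Its purpose is to control the lower-order factor, which we have not compared in detail with that in [5]. The proof uses the catalysts of Belovs and Yolcu [14] and Belovs, Jeffery, and Yolcu [15]. Their algorithms omit a small catalyst and incur a small error, whereas ours prepares it.

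Section II sets up the tools. Sections III and IV prove the separation, Section V treats iterated functions, and Section VI lists open questions.

## II. Preliminaries

### A. Query Algorithms

Logarithms are base 2, and $\|\cdot\|$ is the operator norm. Inputs range over a set $X\subseteq\{0,1\}^N$. A *query operator* $O_x$ is a diagonal matrix in which each diagonal entry is either $1$ or $(-1)^{x_i}$, with $i$ fixed for that entry. It costs one query. Write $Q_\varepsilon$ for quantum query complexity with error at most $\varepsilon$, and $\deg$ for real polynomial degree. We use three known facts.

- **(F1)** $Q_E(f)\ge\deg(f)/2$ for total $f$ [1].
- **(F2)** The 1 in an $m$-bit string of weight one can be found with certainty in $O(\sqrt m)$ queries [9].
- **(F3)** $Q_\varepsilon(\mathrm{OR}_n)=O(\sqrt{n\log(1/\varepsilon)})$ for $0<\varepsilon\le1/3$ [16].

### B. Weighted Query Cost

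**Definition 1.** A matrix-valued function $M$ on $X$ has *cost* $(T,\lambda)$ if
$$M(x)=A_TO^{(T)}_xA_{T-1}\cdots A_1O^{(1)}_xA_0\qquad(x\in X),$$
where the $O^{(t)}_x$ are query operators and the $A_t$ are constant matrices with $\prod_t\|A_t\|\le\lambda$. We call $\lambda$ the *weight*. Vectors and scalars are treated as matrices.

**Lemma 1 (Cost calculus).** Let $M_i$ have cost $(T_i,\lambda_i)$, and put $T=\max_iT_i$.

1. $M_1^\dagger$ has cost $(T_1,\lambda_1)$. Both $M_1M_2$ and $M_1\otimes M_2$ have cost $(T_1+T_2,\lambda_1\lambda_2)$.
2. $\operatorname{diag}(M_i)$ has cost $(T,\max_i\lambda_i)$.
3. $\sum_iM_i$ has cost $(T,\sum_i\lambda_i)$. If the $M_i$ are vectors, their concatenation $\bigoplus_iM_i$ has cost $(T,(\sum_i\lambda_i^2)^{1/2})$.
4. Suppose a $q$-query algorithm outputs $z$, and the constant matrices $B_z$ have norm at most $\lambda$. Then $x\mapsto\mathbb E[B_z]$ has cost $(2q,\lambda)$.

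*Proof.* The first statement is immediate. For the second, pad the products to a common length, rescale so that $\|A_t\|\le1$ for $t\ge1$, and take block-diagonal factors.

For the sum, multiply $\operatorname{diag}(M_i/\lambda_i)$ on the left and right by the block row and block column with entries $\sqrt{\lambda_i}I$. For the concatenation, multiply it on the right by the column $(\lambda_i)_i$.

Finally, let $\psi(x)$ be the final state of the algorithm, and let $\Pi_z$ be its output projectors. The state has cost $(q,1)$, and
$$\mathbb E[B_z]=(\psi^\dagger\otimes I)\Big(\sum_z\Pi_z\otimes B_z\Big)(\psi\otimes I).\qquad\blacksquare$$

**Lemma 2 (Weight two suffices).** If $u(x)$ is a unit vector for every $x\in X$ and $u$ has cost $(T,2)$, then $3T$ queries prepare $u(x)$ exactly.

*Proof.* Write $u/2$ as in Definition 1 with every $A_t$ a contraction. Replace $A_t$ by the isometry
$$\xi\mapsto A_t\xi\oplus(I-A_t^\dagger A_t)^{1/2}\xi,$$
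and let all later steps act trivially on the second summand. Extending the isometries to unitaries gives a $T$-query algorithm whose component in a fixed subspace is $u(x)/2$. This component has norm exactly $\sin(\pi/6)$. One round of amplitude amplification [9] raises its norm to $\sin(\pi/2)=1$, using the algorithm or its inverse three times in all. $\blacksquare$

## III. Exact Search with Inexact Tests

### A. Main Idea

Run an exact search with inexact tests. The resulting vector differs from the ideal one by a sum of terms, each containing the error of just one test. That error depends on a single block, so reading the block reproduces it exactly.

Each term also contains many ideal tests, which would be too expensive to run. However, they are all determined by the answer $a$, so we can guess $a$ and check one block. The guess multiplies the weight by $m$, which is affordable once the error is polynomially small.

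### B. Analysis of Query Cost

**Theorem 1 (Unique search).** Let $k=O(\sqrt m)$ be the number of queries in (F2), and let $\varepsilon=1/(2km)$. Problem 1 can be solved with at most $6k\,Q_\varepsilon(g)+12n$ queries.

*Proof.* Put $q=Q_\varepsilon(g)$. On the string $(g(x_1),\dots,g(x_m))$, the algorithm of (F2) ends in the unit vector
$$u(x)=V_kG\,V_{k-1}G\cdots V_1G\,v_0,$$
whose measurement gives $a$ with certainty. Here $v_0$ is a constant unit vector and the $V_t$ are constant unitaries. The matrix $G=G(x)$ is diagonal, with entries $1$ or $(-1)^{g(x_b)}$.

Let $p(x_b)$ be the acceptance probability of a $q$-query algorithm for $g$ with error $\varepsilon$. Form $\widetilde G$ from $G$ by replacing each $(-1)^{g(x_b)}$ with $1-2p(x_b)$. By Lemma 1, $\widetilde G$ has cost $(2q,1)$. Hence the vector $\widetilde u$, obtained by using $\widetilde G$ throughout, has cost $(2kq,1)$.

Each diagonal entry of $G-\widetilde G$ has magnitude at most $2\varepsilon$ and depends on only one block. Applying Lemma 1(4) to the algorithm that reads this block shows that $G-\widetilde G$ has cost $(2n,2\varepsilon)$.

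Replacing one occurrence of $G$ at a time gives
$$u-\widetilde u=\sum_{t=1}^k L_t\,(G-\widetilde G)\,\big(V_{t-1}\widetilde G\cdots V_1\widetilde G\,v_0\big),\tag{1}$$
where $L_t=V_kG\cdots V_{t+1}G\,V_t$. Under the promise, $L_t(x)$ is a unitary $L_{t,a}$ determined by the answer $a$. Therefore
$$L_t(x)=\sum_{b=1}^m g(x_b)\,L_{t,b}.$$
Each $g(x_b)$ has cost $(2n,1)$, so $L_t$ has cost $(2n,m)$.

The right side of (1) thus has cost $(2kq+4n,\ 2km\varepsilon)$, and $2km\varepsilon=1$. Adding $\widetilde u$ shows that $u$ has cost $(2kq+4n,2)$. Lemma 2 completes the proof. $\blacksquare$

**Corollary 1.** If exactly one of $m$ blocks of $n$ bits is zero, it can be found with certainty in $O(\sqrt{nm\log m}+n)$ queries.

*Proof.* Apply Theorem 1 and (F3) to the negation of $\mathrm{OR}_n$. $\blacksquare$

## IV. Separation for a Total Function

### A. Coded Pointers

Let $n=2^r$ with $r\ge2$, and let $m=\lfloor n/r\rfloor$. Identify $\mathbb F_2^{mr}$ with $[n]^m$.

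**Lemma 3 (Hiding the pointers).** There is a matrix $L\in\mathbb F_2^{mr\times5n}$ with the following property. If $y\in\mathbb F_2^{5n}$ is uniform and $S$ is a set of fewer than $n$ coordinates, then the pair $(Ly,y_S)$ is uniform.

*Proof.* Choose $L$ uniformly. By Hoeffding's inequality, a fixed nontrivial combination of its rows has weight less than $n$ with probability at most $e^{-0.9n}$. There are fewer than $2^n$ such combinations, so for some $L$ they all have weight at least $n$. The rows of this $L$, together with the unit vectors indexed by $S$, are linearly independent. $\blacksquare$

**Definition 2.** The input to $f_n$ consists of blocks $x_1,\dots,x_m\in\{0,1\}^n$ and strings $y_1,\dots,y_m\in\{0,1\}^{5n}$, for a total of $N=6nm$ bits. Put $p_a=Ly_a\in[n]^m$. An index $a$ is a *witness* if
$$x_a=0^n\qquad\text{and}\qquad x_{b,\,p_a(b)}=1\ \text{ for every }b\ne a.$$
The total function $f_n$ equals 1 exactly when a witness exists.

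> **Algorithm 1: Exact evaluation of $f_n$**
>
> 1. Run the algorithm of Corollary 1 on $x_1,\dots,x_m$, obtaining some $a\in[m]$.
> 2. Read $x_a$ and $y_a$, and compute $p_a$.
> 3. Read $x_{b,\,p_a(b)}$ for every $b\ne a$.
> 4. Accept if and only if $a$ is a witness.

### B. Analysis of Query Complexity

**Theorem 2 (Separation).** The function $f_n$ satisfies
$$R(f_n)\ge N/90\qquad\text{and}\qquad Q_E(f_n)=\Theta(n)=\Theta(\sqrt{N\log N}).$$
In particular, $R(f_n)=\Theta\big(Q_E(f_n)^2/\log Q_E(f_n)\big)$.

*Proof.* Since $N=\Theta(n^2/\log n)$, we have $n=\Theta(\sqrt{N\log N})$.

*Exact complexity.* If a witness exists, its block is the only zero block. Step 1 then finds it with certainty, and Algorithm 1 accepts. If no witness exists, the algorithm rejects whatever Step 1 returns. As $m\log m\le n$, it makes $O(n)$ queries.

Conversely, fixing $x_2=\dots=x_m=1^n$ leaves the negated OR of $x_1$, which has degree $n$. Thus $Q_E(f_n)\ge n/2$ by (F1).

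*Randomized complexity.* Let $e_j$ denote the $j$th unit string. Define distributions $\mu_0,\mu_1,\dots,\mu_m$, in all of which $y_1,\dots,y_m$ are uniform and independent.

- Under $\mu_0$, draw an independent uniform $p\in[n]^m$ and set $x_b=e_{p(b)}$ for all $b$. Then $f_n=0$.
- Under $\mu_a$ with $a\ge1$, set $p=Ly_a$, $x_a=0^n$, and $x_b=e_{p(b)}$ for $b\ne a$. Then $f_n=1$.

Fix a deterministic decision tree of depth $q$ that repeats no query. Call $a$ *hidden* at a leaf $\tau$ if the path to $\tau$ sees no 1 in $x_a$ and reads fewer than $n$ bits of $y_a$. We claim that
$$\mu_a(\tau)\ge\mu_0(\tau)\quad\text{whenever $a$ is hidden at $\tau$}.\tag{2}$$
Indeed, $\tau$ specifies a fixed set of $y$-coordinates. By Lemma 3, these bits and $p$ are jointly uniform under $\mu_a$, as they are under $\mu_0$. The conditions that $\tau$ imposes on blocks $b\ne a$ are the same conditions on $p$ in both cases. Its conditions on $x_a$ always hold under $\mu_a$. This proves (2).

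Next we count the indices that are not hidden under $\mu_0$. At most $q/n$ strings $y_a$ receive $n$ or more queries. At most $2q/n$ blocks receive more than $n/2$ queries. In a block that has so far shown no 1 and at most $n/2$ zeros, the next query returns 1 with conditional probability at most $2/n$. Such queries reveal at most $2q/n$ ones in expectation. The expected number of indices that are not hidden is therefore at most $5q/n$.

Summing (2) over the rejecting leaves and their hidden indices gives
$$\frac1m\sum_{a=1}^m\Pr_{\mu_a}(\text{reject})\ \ge\ \Pr_{\mu_0}(\text{reject})-\frac{5q}{nm}.$$
This inequality survives averaging over trees. For a randomized algorithm with error $1/3$, it gives $1/3\ge2/3-5q/(nm)$. Hence $q\ge nm/15=N/90$. $\blacksquare$

### C. Communication Complexity

Let $\mathrm{IP}_b$ be the inner product modulo 2 of two $b$-bit strings. Chattopadhyay et al. [17] prove the following for an absolute constant $c$. If $f$ has $N$ variables and $b=\lceil c\log N\rceil$, then $f\circ\mathrm{IP}_b$ has randomized communication complexity $\Omega(b\,(R(f)-O(1)))$.

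**Corollary 2.** For infinitely many $M$, some total function with $M$ input bits per party has randomized communication complexity $\Theta(M)$ and exact quantum communication complexity $O(\sqrt M\log M)$.

*Proof.* Take $f_n\circ\mathrm{IP}_b$, so that $M=Nb$. The lower bound follows from Theorem 2 and [17].

For the upper bound, Alice runs Algorithm 1 and simulates its queries as in [18]. She sends the query index and her corresponding $b$ bits, in superposition. Bob applies the phase and returns the registers, and Alice erases her bits. The simulation is exact and uses $O(\sqrt{N\log N}\log N)=O(\sqrt M\log M)$ qubits. $\blacksquare$

## V. Further Bounds for Iterated Functions

Fix $h:\{0,1\}^n\to\{0,1\}$ of degree $d\ge2$. Let $h^k$ be the complete depth-$k$ tree of $h$-gates, which has degree $d^k$. Constants in this section may depend on $h$.

The general adversary bound $A=\mathrm{Adv}(h)$ is the minimum of $\max_z\sum_i\|w_i(z)\|^2$ over real vectors satisfying
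$$\sum_{i:\,z_i\ne z'_i}\langle w_i(z),w_i(z')\rangle=1\qquad\text{whenever }h(z)\ne h(z').$$
It is known that $Q(h^k)=\Theta(A^k)$ [19], [20].

**Theorem 3 (Iterated functions).**

1. If $A>d$, then $Q_E(h^k)=\Theta(A^k)$.
2. If $A<d$, then $d^k/2\le Q_E(h^k)\le d^kk^{O(1)}$.
3. If $A=d$, then $d^k/2\le Q_E(h^k)\le d^k2^{O(\sqrt k)}$.

The proof has three parts. We first show that a state can reduce its own weight if it supplies its own catalyst. We then construct such a state for $h^k$. Finally, a polynomial representation gives an initial cost, with large weight, from which to start.

### A. Reducing the Weight

**Lemma 4.** Let $u$ have cost $(T,\lambda)$. Let $O_x$ be a query operator, and let $H$ be a constant Hermitian matrix that commutes with every $O_x$. Suppose that $\|H\|\le K$ for an integer $K\ge1$, and that for all $x,y$,
$$1-\langle u(x),u(y)\rangle=\langle u(x),Hu(y)\rangle-\langle O_xu(x),HO_yu(y)\rangle.\tag{3}$$
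Then $u$ has cost $(T+r(2K+1),\,2)$ for every integer $r\ge0$ with $2^r\ge\lambda^2$.

*Proof.* Split $H=H_+-H_-$ into its positive and negative parts, and define
$$v=H_-^{1/2}u\oplus O_xH_+^{1/2}u,\qquad v'=H_+^{1/2}u\oplus O_xH_-^{1/2}u.$$
Because $\|H_++H_-\|\le K$, the vector $v$ has cost $(T+1,\sqrt K\lambda)$.

By (3), the families $1\oplus v(x)$ and $u(x)\oplus v'(x)$ have the same Gram matrix. A constant contraction therefore maps the first family to the second. One query and a swap turn $v'$ into $v$. Hence there is an operator $S_x$ of cost $(1,1)$ with
$$S_x(1\oplus v(x))=u(x)\oplus v(x).$$

Start from $2K$ scalar ones followed by $v$. This vector has cost $(T+1,\sqrt{2K+K\lambda^2})$. Apply $S_x$ to each scalar in turn, together with the last summand. The result is $2K$ copies of $u$ followed by $v$. The map that averages the copies and drops $v$ has norm $1/\sqrt{2K}$, so $u$ has cost
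$$\big(T+2K+1,\ \sqrt{1+\lambda^2/2}\,\big).$$
After $r$ repetitions, the squared weight is at most $2+\lambda^2/2^r\le3$. $\blacksquare$

### B. The Path State

Take optimal vectors $w_i(z)$ and tensor each with $|z_i\oplus h(z)\rangle$. When $z_i\ne z_i'$, the new labels agree exactly if $h(z)\ne h(z')$. The adversary sum therefore now equals $\mathbf 1[h(z)\ne h(z')]$ for all pairs.

Put $a=\max\{A,\sqrt2\}$ and $a_t=a(1+t^{-2})$. Let $w_{t,i}=w_i$ for $t\ge2$, and let $w_{1,i}=0$. Define
$$\omega_{t,i}(z)=\frac{w_{t,i}(z)\oplus c_t(z)|z\rangle}{\sqrt{a_t}},\qquad c_t(z)=\Big(\frac{a_t-\sum_i\|w_{t,i}(z)\|^2}{n}\Big)^{1/2}.$$
Then $\sum_i\|\omega_{t,i}(z)\|^2=1$ and $c_t(z)^2\ge a/(nt^2)$. For $t\ge2$,
$$\mathbf 1[h(z)\ne h(z')]=a_t\sum_{i:\,z_i\ne z_i'}\langle\omega_{t,i}(z),\omega_{t,i}(z')\rangle.\tag{4}$$

For every $t\ge1$ there is also a real symmetric matrix $B_t$, with $\|B_t\|=O(t^2)$, such that
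$$1-\sum_i\langle\omega_{t,i}(z),\omega_{t,i}(z')\rangle=\sum_{i:\,z_i\ne z_i'}\langle\omega_{t,i}(z),B_t\,\omega_{t,i}(z')\rangle.\tag{5}$$
To construct it, call the left side $\delta(z,z')$. Let $B_t$ be supported on the span of the $|z\rangle$, with zero diagonal and off-diagonal entries
$$\frac{a_t\,\delta(z,z')}{\operatorname{dist}(z,z')\,c_t(z)\,c_t(z')},$$
where $\operatorname{dist}$ is Hamming distance. These entries have magnitude at most $4nt^2$.

Index the depth-$t$ nodes of the tree by $v\in[n]^t$. Let $F_v(x)$ be the value at $v$, and let $z_v(x)$ list the values of its children. Define
$$P_\emptyset=1,\qquad P_{vi}=P_v\otimes\omega_{|v|+1,i}(z_v),\qquad u_t=\bigoplus_{|v|=t}P_v.$$
Each $u_t(x)$ is a unit vector. In every summand of $u_k(x)$, the first tensor factor is $|z_\emptyset(x)\rangle/\sqrt n$. Measuring this factor reveals $h^k(x)$ with certainty.

**Lemma 5.** The state $u_k$ satisfies (3) for some $H$ that commutes with $O_x$ and has $\|H\|=O(a^k)$.

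*Proof.* Let $B^{(t)}$ denote $B_t$ acting on the $t$th tensor factor. Apply (5) at depth $t$, and then (4) at depths $t+1,\dots,k$:
$$\begin{aligned}
&\langle u_{t-1}(x),u_{t-1}(y)\rangle-\langle u_t(x),u_t(y)\rangle\\
&\quad=\sum_{|v|=t}\mathbf 1[F_v(x)\ne F_v(y)]\,\langle P_v(x),B^{(t)}P_v(y)\rangle\\
&\quad=a_{t+1}\cdots a_k\sum_{|\ell|=k}\mathbf 1[x_\ell\ne y_\ell]\,\langle P_\ell(x),B^{(t)}P_\ell(y)\rangle.
\end{aligned}$$
Let $O_x$ multiply summand $\ell$ by $(-1)^{x_\ell}$. Let $H$ act on each summand as $\frac12\sum_ta_{t+1}\cdots a_kB^{(t)}$. These operators commute.

Summing the display over $t$ gives (3), because $\mathbf 1[x_\ell\ne y_\ell]=(1-(-1)^{x_\ell+y_\ell})/2$. Since $\prod_t(1+t^{-2})$ converges, $\|H\|=O(\sum_tt^2a^{k-t})=O(a^k)$. $\blacksquare$

### C. Analysis of Query Cost

*Proof of Theorem 3.* The lower bounds follow from (F1) and $Q(h^k)=\Theta(A^k)$. For the upper bounds, write $E_k=Q_E(h^k)$, with $E_0=1$, and fix $1\le j\le k$.

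The vector $u_j$ is a function of the $n^j$ values at depth $j$. Its coordinates have degree at most $n\sum_{t=1}^jd^{j-t}\le nd^j$ in those values. Its Fourier expansion is therefore
$$u_j=\sum_{|S|\le nd^j}\widehat u(S)\prod_{v\in S}(-1)^{F_v}.$$
Parseval's identity gives $\sum_S\|\widehat u(S)\|^2=1$, so $\sum_S\|\widehat u(S)\|\le2^{n^j/2}$. By Lemma 1, $u_j$ has cost $(2nd^jE_{k-j},\,2^{n^j/2})$.

For $t>j$, the vector $u_t$ is obtained from $u_{t-1}$ by a block-diagonal isometry. The block at $v$ depends only on $z_v$, which can be computed exactly with $nE_{k-t}$ queries. This isometry has cost $(2nE_{k-t},1)$.

We now have an initial cost for $u_k$ with weight $2^{n^j/2}$. Lemmas 4 and 5 with $r=n^j$, followed by Lemma 2, give
$$E_k\le6n\Big(d^jE_{k-j}+\sum_{i<k-j}E_i\Big)+Cn^ja^k$$
for a constant $C$.

Let $\Lambda=\max\{a,d\}\ge2$ and $e_k=\max_{i\le k}E_i/\Lambda^i$. Since $\sum_{i<k-j}\Lambda^i\le\Lambda^{k-j}$,
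$$E_k/\Lambda^k\le12n\,(d/\Lambda)^j\,e_{k-j}+Cn^j(a/\Lambda)^k.\tag{6}$$

*Case 1: $A>d$.* Here $\Lambda=a=A$. Choose a constant $j$ with $12n(d/A)^j\le1/2$. Induction in (6) gives $e_k\le\max\{e_j,2Cn^j\}$ for all $k$.

*Case 2: $A<d$.* Here $1<a<d\le n$, so $d/a=n^\gamma$ for some $0<\gamma<1$. Taking $j=\lceil\gamma k\rceil$ gives $e_k\le12n\,e_{\lfloor(1-\gamma)k\rfloor}+Cn$. Hence $e_k=k^{O(1)}$.

*Case 3: $A=d$.* Iterate (6) with $j$ fixed, using $E_i\le n^i$ for $i<j$. This gives $e_k=O(n^j(24n)^{k/j})$. Now take $j=\lceil\sqrt k\rceil$. $\blacksquare$

**Example 1 (Not-all-equal).** The ternary function $\mathrm{NE}$ has degree $2$ and adversary bound $3/\sqrt2=2.121\ldots$ (see [2]). Thus
$$Q_E(\mathrm{NE}^k)=\Theta\big((3/\sqrt2)^k\big)=\Theta(N^{0.6845\ldots}),\qquad N=3^k.$$
For this function, exactness costs only a constant factor over bounded error.

## VI. Remarks

*Exponents Above Two.* We do not determine the largest possible gap between $R$ and $Q_E$. Its exponent remains between 2 and 3. By (F1), any exponent above 2 would also separate decision-tree depth from degree superquadratically, which to our knowledge is open.

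*The Last Logarithm.* Definition 2 spends $\log n$ bits on each pointer, so an $O(n)$-query verification covers only about $n/\log n$ blocks. The error reduction in Corollary 1 imposes the same limit. Is there a total function with $R=\Theta(N)$ and $Q_E=O(\sqrt N)$?

*Lower-Order Factors.* The last two cases of Theorem 3 leave a gap. Does $Q_E(h^k)=\Theta(\max\{A,d\}^k)$ hold for every $h$?
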